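# Which groupoids in Cat come from 2-group actions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton and Picken proved that a strict action of a strict 2-group on a category gives a groupoid internal to Cat, the transformation double category. We remove both strictness hypotheses and prove a converse. A groupoid in Cat is Morita equivalent to a transformation double category if and only if it satisfies a Segal condition and its local groups of squares inject into the second homotopy group of its classifying space. In particular, every double groupoid with the filling condition comes from a 2-group action, and a finite one comes from a finite action. We also give a criterion for exact embeddability, and show that the recognition problem is undecidable for finite groupoids in Cat.

## 1. Introduction

All categories are small, and we assume the axiom of choice. For a category $C$, write $C_n$ for the $n$-simplices of its nerve and $|C|$ for its classifying space.

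### Known results

Let a strict 2-group $G$ act strictly on a category $C$. The main theorem of Morton and Picken [MP, §4] says that $G\times C\rightrightarrows C$ is a groupoid $C/\!\!/G$ internal to Cat. Its transpose is built from the ordinary transformation groupoids $C_0/\!\!/G_0$ and $C_1/\!\!/G_1$. They leave weak actions aside and give no converse. The strongest related results I know are these.

* **Weak actions.** An action of a monoidal category gives a *pseudo* double category, the Para construction; see Capucci–Myers [CM]. Pseudo double categories can be strictified [GP], but that construction does not give strict inverses. Weak 2-groups and weak actions can be strictified if one changes the underlying categories [BL, Po, Sh].
* **Converses with the 2-group given.** Actions of a prescribed 2-group on a groupoid correspond to Kan fibrations over that 2-group; see Chen–Du–Jiang [CDJ].
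* **Double groupoids.** Andruskiewitsch and Natale [AN] describe double groupoids with the filling condition by factorizations and cocycles. Cegarra, Heredia and Remedios [CHR] show that they model homotopy 2-types. So a connected one has the *weak homotopy type* of some $*/\!\!/G$.
* **One dimension lower.** Haefliger's criterion says that a complex of groups comes from a group action exactly when its local groups inject into its fundamental group [BH, III.C]. This is the model for Theorem B.

### Definitions

A **Cat-groupoid** $D$ is a groupoid $D_1\rightrightarrows D_0$ internal to Cat. Viewed as a double category, its horizontal arrows are the morphisms of $D_0$. Its vertical arrows and squares are the objects and morphisms of $D_1$. It is a **double groupoid** if $D_0$ and $D_1$ are groupoids.

Taking nerves gives a simplicial groupoid
$$D[n]=\big((D_1)_n\rightrightarrows (D_0)_n\big).$$
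The objects of $D[n]$ are strings of $n$ horizontal arrows, and its morphisms are rows of $n$ squares. The simplicial groupoids $X$ that arise are exactly those with $X_n\cong X_1\times_{X_0}\dots\times_{X_0}X_1$ via the edge maps. For example, $(C/\!\!/G)[n]=C_n/\!\!/G_n$.

A double functor $D\to E$ is a **Morita map** if every $D[n]\to E[n]$ is an equivalence. Compare the levelwise notions for double Lie groupoids in [AKR]. The resulting **Morita equivalence** preserves the orbits and stabilizers of objects, arrows and strings, so it is much finer than weak homotopy equivalence. Call $D$ **developable** if it is Morita equivalent to $C/\!\!/G$ for some strict action of a strict 2-group.

For a simplicial groupoid $X$, let $l,r:X_1\to X_0$ be the vertex maps. Let $\mathrm{Sp}_nX$ be the following groupoid.

* Its objects are tuples $(f_1,u_1,f_2,\dots,u_{n-1},f_n)$, where $f_i$ is an object of $X_1$ and $u_i:rf_i\to lf_{i+1}$ is a morphism of $X_0$.
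* Its morphisms are tuples $(\alpha_i:f_i\to f_i')$ with $l(\alpha_{i+1})\,u_i=u_i'\,r(\alpha_i)$.

We call $X$ **Segal** if the edge functor $X_n\to \mathrm{Sp}_nX$ is an equivalence for all $n\ge2$. We call $D$ Segal if $D[\bullet]$ is. This follows from the **filling condition**: any horizontal arrow and vertical arrow with a common source are the top and left sides of a square.

Let $BD$ be the realization of $[n]\mapsto|D[n]|$. For a horizontal arrow $f:x\to y$, the **local group** $K_f$ consists of the squares with top and bottom $f$ and identity vertical sides. Such a square is a loop, based at $f$, in the space $\Omega(x,y)$ of paths from $x$ to $y$ in $BD$. This gives a natural homomorphism
$$\omega_f:K_f\longrightarrow \pi_1(\Omega(x,y),f)\cong\pi_2(BD,x).$$

A **weak 2-group** $\mathcal G$ is a monoidal groupoid whose objects are invertible up to isomorphism. A **weak action** is a strong monoidal functor $\rho:\mathcal G\to\mathrm{End}(C)$, with constraints $\mu:\rho_g\rho_h\Rightarrow\rho_{g\otimes h}$ and $\epsilon:\mathrm{id}\Rightarrow\rho_I$. The invertible part of its Para construction is a pseudo double category $T(\mathcal G,C)$ with horizontal category $C$:

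* A vertical arrow $x\to y$ is a pair $(g,\theta)$, where $\theta:\rho_gx\to y$ is invertible.
* A square $(g,\theta)\to(g',\theta')$ with top $f:x\to x'$ and bottom $f'$ is a morphism $a:g\to g'$ such that $f'\theta=\theta'\,(\rho_a)_{x'}\,\rho_g(f)$.
* Vertical composition is $(g',\theta')(g,\theta)=(g'\otimes g,\ \theta'\rho_{g'}(\theta)\mu^{-1})$.

Its category of vertical arrows and squares is equivalent to $\mathcal G\times C$.

### New results

**Theorem A (weak actions).** Let a weak 2-group $\mathcal G$ act weakly on $C$. There is a strict Cat-groupoid $D$ with $D_0=C$ and the following properties.

1. There is a pseudo double functor $J:D\to T(\mathcal G,C)$ which is the identity on $C$ and a surjective equivalence on the categories of vertical arrows and squares. Thus $D_1\simeq\mathcal G\times C$, with source and target corresponding to the projection and the action.
2. A strict 2-group $G\simeq\mathcal G$ acts strictly on a category $\widehat C$ containing $C$ as an equivalent full subcategory. The Cat-groupoid $D$ is the restriction of $\widehat C/\!\!/G$ to $C$, and its inclusion is a Morita map.

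One can take $\widehat C=C$, so that $D=C/\!\!/G$, if and only if the isomorphism classes of $x$ and $\rho_gx$ have the same cardinality for all $g$ and $x$.

**Theorem B (converse).** For any Cat-groupoid $D$, the following are equivalent.

* (a) $D$ is developable.
* (b) There are Morita maps $D\leftarrow E\to C/\!\!/G$ for some strict action.
* (c) $D$ is Segal and every $\omega_f$ is injective.

If these hold and $BD$ is connected, $G$ can be chosen with $\pi_0G\cong\pi_1BD$ and $\mathrm{Aut}_G(1)\cong\pi_2BD$.

**Theorem C (double groupoids).** Every Segal double groupoid $D$, in particular every one with the filling condition, is Morita equivalent to $C/\!\!/G$ with $C$ a groupoid. If $D$ is finite, then $C$ and $G$ can be chosen finite.

**Theorem D (embedding).** For a nonempty Segal Cat-groupoid $D$, the following are equivalent.

* (a) $D$ is isomorphic to a sub-double category of some $C/\!\!/G$.
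* (b) There is an injective Morita map $D\to C/\!\!/G$ for some strict action.
* (c) Every non-identity square with identity vertical sides represents a nonzero element of $\pi_2(BD/|D_0|)$.

**Theorem E (the obstruction is global).** There is a finite, non-developable Cat-groupoid with the filling condition and eight objects, whose restriction to every proper set of objects is developable. No algorithm decides whether a finite Cat-groupoid with the filling condition is developable.

Theorem A refines standard coherence arguments. The main contributions are Theorems B–E, which to my knowledge are new.

## 2. Proof of Theorem A

**Lifts.** If the cardinality condition holds, put $\widehat C=C$ and $\pi=\mathrm{id}$. Otherwise choose an infinite cardinal $\kappa$ at least the number of objects of $C$. Let $\widehat C$ be the product of $C$ with the indiscrete category on $\kappa$, let $\pi:\widehat C\to C$ be the projection, and identify $C$ with $C\times\{0\}$. Every isomorphism class of $\widehat C$ then has cardinality $\kappa$. In both cases, each equivalence $\rho_g$ permutes the isomorphism classes of $\widehat C$ and preserves their cardinalities.

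A *lift* of $g\in\mathcal G$ is an automorphism $F$ of $\widehat C$ together with a natural isomorphism $\theta:\rho_g\pi\Rightarrow\pi F$. We claim:

(L) For any $z,z'\in\widehat C$ and any isomorphism $\tau:\rho_g\pi z\to\pi z'$, there is a lift of $g$ with $Fz=z'$ and $\theta_z=\tau$.

Indeed, choose a bijection $F$ of objects which covers the permutation of classes and has $Fz=z'$. Choose isomorphisms $\rho_g\pi y\to\pi Fy$ for all $y$, taking $\tau$ at $z$. Since $\pi$ is fully faithful, $F$ extends uniquely to a functor making these natural. This functor is fully faithful and bijective on objects.

**The strict 2-group.** Let $\Gamma$ be the free group on all triples $(g,F,\theta)$ with $(F,\theta)$ a lift of $g$. Regard $\Gamma$ as a discrete monoidal category.

There is a strong monoidal functor $e:\Gamma\to\mathcal G$ with $e(g,F,\theta)=g$. To construct it, use that $\mathcal G$ is monoidally equivalent to a strict 2-group [BL]. Map $\Gamma$ homomorphically to the objects of that 2-group, sending each generator to an object representing $g$. Compose with the equivalence, and transport the structure along isomorphisms at the generators. Write $\nu:ev\otimes ew\to e(vw)$ for the constraint of $e$.

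Let $G$ have objects $\Gamma$ and morphisms $G(v,w)=\mathcal G(ev,ew)$, with the tensor product of morphisms transported along $\nu$. The axioms for $e$ make $G$ a strict monoidal groupoid. Its objects form a group, so it is a strict 2-group, and $e$ extends to a monoidal equivalence $G\to\mathcal G$. From now on, $\rho,\mu,\epsilon$ with subscripts in $G$ refer to the composite weak action of $G$.

**The strict action.** Let $\Lambda$ be the set of triples $(w,F,\theta)$ with $w\in\Gamma$ and $(F,\theta)$ a lift of $ew$. Define
$$(v,F,\theta)(w,F',\theta')=(vw,FF',\theta''),\qquad \theta''_z=\theta_{F'z}\circ\rho_v(\theta'_z)\circ\mu^{-1}.\tag{1}$$
Naturality of $\mu$ and the monoidal functor axioms make $\Lambda$ a monoid with unit $(1,\mathrm{id},\epsilon^{-1}\pi)$. Since $\rho_v$ is fully faithful, (1) can be solved for $\theta'$, so each element has a right inverse. Thus $\Lambda$ is a group.

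By freeness, $\Lambda\to\Gamma$ has a homomorphic section $w\mapsto(w,F_w,\theta^w)$ which assigns to each generator $(g,F,\theta)$ its own lift $(F,\theta)$. For $a:v\to v'$ in $G$, define $F_a:F_v\Rightarrow F_{v'}$ by
$$\pi F_a\circ\theta^v=\theta^{v'}\circ\rho_a\pi.\tag{2}$$
This is functorial in $a$. For $b:w\to w'$, equations (1), (2) and naturality give
$$\begin{aligned}
\pi(F_a*F_b)_z\circ\theta^{vw}_z
&=\theta^{v'}_{F_{w'}z}\circ(\rho_a)_{\pi F_{w'}z}\circ\rho_v\big(\theta^{w'}_z\circ(\rho_b)_{\pi z}\big)\circ\mu^{-1}\\
&=\theta^{v'}_{F_{w'}z}\circ\rho_{v'}(\theta^{w'}_z)\circ(\rho_a*\rho_b)_{\pi z}\circ\mu^{-1}\\
&=\theta^{v'w'}_z\circ(\rho_{a\otimes b})_{\pi z}.
\end{aligned}$$
Hence $F_a*F_b=F_{a\otimes b}$, and $F$ is a strict action.

**The restriction.** By [MP], $\widehat C/\!\!/G$ is a Cat-groupoid. Let $D$ be its restriction to $C$. Thus $D_1$ is the full subcategory of $G\times C$ on the pairs $(w,x)$ with $F_wx\in C$.

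The inclusion is fully faithful in each degree. Given a string $z_0\to\dots\to z_n$ in $\widehat C$, (L) provides generators $w_i$ with $ew_i=I$ and $F_{w_i}z_i\in C$. The $w_i$ are isomorphic in $G$, so they are the vertices of an element of $G_n$. This element moves the string into $C$. Hence the inclusion is a Morita map.

Put $J(w,x)=(ew,\theta^w_x)$. Send a square $(a,f)$ to the square $a$ with top $f$; its bottom is correct by (2). On both sides, the squares between two given vertical arrows are just the pairs $(a,f)$, so $J$ is fully faithful on $D_1$. It is surjective on vertical arrows by (L).

By (1), $\nu$ and the unit constraint of $e$ are squares of $T(\mathcal G,C)$ with identity top and bottom. They serve as the constraints of $J$, and their naturality and coherence are those of $e$.

Finally, suppose the conclusions hold with $\widehat C=C$. The vertical arrow $(g,\mathrm{id}):x\to\rho_gx$ equals some $J(w,x)$. So $\rho_gx$ is the image of $x$ under an automorphism of $C$, and the cardinality condition follows. ∎

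## 3. Constructing an action from a Cat-groupoid

The Segal property is invariant under levelwise equivalences, because $\mathrm{Sp}_n$ is an iterated iso-comma groupoid.

For a Cat-groupoid, $D[n]\to\mathrm{Sp}_nD[\bullet]$ is always fully faithful. Under the filling condition it is also essentially surjective. Given $(f_1,u_1,\dots,f_n)$, take $\alpha_1=1$, and successively choose $\alpha_{i+1}$ with top $f_{i+1}$ and left side $r(\alpha_i)u_i^{-1}$. The bottoms of these squares form a string.

Every $C/\!\!/G$ has the filling condition, using the squares $(1_g,f)$. So **every developable Cat-groupoid is Segal**.

**Lemma 1.** Let $D$ be a Segal Cat-groupoid and $X$ a Segal simplicial groupoid. Fix an object $*$ of $X_0$, and write $*$ also for its degeneracies. Let $\phi:D[\bullet]\to X$ be a simplicial functor, faithful in degrees 0 and 1, such that every object $\phi(x)$ is isomorphic to $*$.

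1. The groups $G_n=\mathrm{Aut}_{X_n}(*)$ form the nerve of a strict 2-group $G$, and there are Morita maps $D\leftarrow E\to C/\!\!/G$ for a strict action of $G$.
2. Suppose also that $\phi$ sends every object to $*$, and sends no non-identity morphism of $D[0]$ or $D[1]$ to the identity. Then there is an injective Morita map $D\to C/\!\!/G$.

*Proof.* A morphism of $D[n]$ is determined by its edges, so $\phi$ is faithful in all degrees. Full faithfulness of $X_n\to\mathrm{Sp}_nX$ says:

(†) A morphism between two given objects of $X_n$ is the same as $n$ morphisms between their consecutive edges which agree at the shared vertices.

By (†), $G_\bullet$ is the nerve of a category internal to groups, that is, of a strict 2-group.

Let $E[n]$ have as objects the pairs $(x,p)$ with $x\in D[n]$ and $p:\phi x\to *$. Its morphisms $(x,p)\to(x',p')$ are all the morphisms $\alpha:x\to x'$. By (†), $E[n]=E[1]\times_{E[0]}\dots\times_{E[0]}E[1]$, so $E$ is a Cat-groupoid. The projection $E\to D$ is a Morita map. The formula
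$$\psi(\alpha)=p'\,\phi(\alpha)\,p^{-1}$$
defines a levelwise faithful double functor $\psi:E\to */\!\!/G$.

Let $C_n$ be the set of objects of $E[n]$, modulo being joined by a morphism $\alpha$ with $\psi(\alpha)=1$. These sets form a simplicial set, on which $G_\bullet$ acts by $g[x,p]=[x,gp]$. Define
$$q:E[n]\to C_n/\!\!/G_n,\qquad (x,p)\mapsto[x,p],\quad \alpha\mapsto(\psi\alpha,[x,p]).$$
We have $g[x,p]=[x',p']$ exactly when some $\alpha:(x,p)\to(x',p')$ has $\psi(\alpha)=g$. So $q$ is well defined and full. It is also faithful and surjective on objects. Thus $C_\bullet/\!\!/G_\bullet$ is levelwise equivalent to $D[\bullet]$, and is Segal.

We show that $C_n\to C_1\times_{C_0}\dots\times_{C_0}C_1$ is bijective.

*Injectivity.* Suppose $c$ and $c'$ have the same edges. Fullness of the Segal functor gives $g\in G_n$ with $gc=c'$ and all edges of $g$ trivial. So $g=1$.

*Surjectivity.* Let $c_1,\dots,c_n$ be composable. Essential surjectivity of the Segal functor gives $c\in C_n$ and $g_i\in G_1$ such that $g_i$ carries the $i$-th edge of $c$ to $c_i$ and $l(g_{i+1})=r(g_i)$. The $g_i$ assemble into $g\in G_n$, and $gc$ has edges $c_1,\dots,c_n$.

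So $C_\bullet$ is the nerve of a category $C$. The nerve functor is fully faithful and preserves products, so $G$ acts strictly on $C$. This proves (1).

For (2), the map $x\mapsto(x,1)$ is a section of $E\to D$. Its composite with $q$ is a Morita map. By hypothesis this composite is injective on the objects of $D[0]$ and $D[1]$. Being faithful, it is also injective on their morphisms. ∎

## 4. The homotopical input

For a pair of spaces $(Z,A)$, let $Y_n(Z,A)$ be the space of maps $\Delta^n\to Z$ sending all vertices into $A$. Let $\Pi$ denote the fundamental groupoid. The simplicial groupoid $\Pi Y_\bullet(Z,A)$ is a version of the constructions of Loday [Lo] and Brown–Janelidze [BJ].

A map $h:(BD,|D[0]|)\to(Z,A)$ gives maps $|D[n]|\times\Delta^n\to Z$. Their adjoints $|D[n]|\to Y_n$ define a simplicial functor
$$\phi^h:D[\bullet]\to\Pi Y_\bullet(Z,A).$$

**Lemma 2.** Suppose $\pi_2(A,a)=0$ for all $a\in A$.

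1. $\Pi Y_\bullet(Z,A)$ is Segal.
2. Let $\alpha$ be a square with identity vertical sides, whose top and bottom are sent by $h$ to the same path. Then $\phi^h(\alpha)=1$ if and only if the element of $\pi_2Z$ represented by $\alpha$ vanishes. For $\alpha\in K_f$, this element is $h_*\omega_f(\alpha)$.

*Proof.* The simplex $\Delta^n$ strongly deformation retracts onto its chain of consecutive edges. So $Y_n\to Y_1\times_A\dots\times_AY_1$ is a homotopy equivalence. Also, $Y_1\to A\times A$ is a fibration.

Let $U\to A$ be a fibration and $V\to A$ any map. Consider the functor from $\Pi(V\times_AU)$ to the iso-comma groupoid of $\Pi V\to\Pi A\leftarrow\Pi U$. It is essentially surjective by path lifting and full by homotopy lifting. It is faithful by the exact sequence
$$\pi_2A\to\pi_1(V\times_AU)\to\pi_1V\times\pi_1U.$$
Induction on $n$ gives (1).

In (2), $\alpha$ gives a loop in a fibre of $Y_1\to A\times A$. This fibre is a space of paths in $Z$ with fixed endpoints. Its fundamental group is $\pi_2Z$, and it injects into $\pi_1Y_1$ because $\pi_2(A\times A)=0$. ∎

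**Lemma 3.** Injectivity of all the maps $\omega_f$ is Morita invariant.

*Proof.* Apply Lemma 2 to the identity of $(BD,|D[0]|)$. The functor $\phi^h$ is faithful in degree 0. So its kernel on $\mathrm{Aut}_{D[1]}(f)$ lies in $K_f$, and equals $\ker\omega_f$. Hence injectivity of $\omega_f$ depends only on the isomorphism class of $f$ in $D[1]$.

A Morita map is bijective on these isomorphism classes and on local groups. It also induces a homotopy equivalence of classifying spaces, being a levelwise weak equivalence of bisimplicial sets. Naturality of $\omega$ finishes the proof. ∎

**Lemma 4.** If $D$ is a Segal double groupoid, then $|D[1]|\to Y_1(BD,|D[0]|)$ is a weak equivalence, and every $\omega_f$ is an isomorphism.

*Proof.* We use that groupoid objects in spaces are effective [Lu, §§6.1.2–6.1.3]. Explicitly, let $U$ be a simplicial space such that
$$U([n])\to U(S)\times^h_{U(\{s\})}U(S')$$
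is a weak equivalence whenever $[n]=S\cup S'$ and $S\cap S'=\{s\}$. Then the canonical map $U_1\to U_0\times^h_{\mathrm{hocolim}\,U}U_0$ is a weak equivalence.

Take $U_n=|D[n]|$. Horizontal arrows and squares are horizontally invertible, so permutations of $[n]$ act on $D[n]$, compatibly with restriction to subsets. We may therefore assume $S=\{0,\dots,s\}$ and $S'=\{s,\dots,n\}$. The hypothesis then follows from the Segal condition, since iso-comma groupoids compute homotopy pullbacks. This proves the first assertion.

For $f:x\to y$, it follows that $K_f$ maps isomorphically onto the kernel of
$$\pi_1(Y_1,f)\to\pi_1(|D[0]|,x)\times\pi_1(|D[0]|,y).$$
As in Lemma 2, this kernel is $\pi_1(\Omega(x,y),f)$. ∎

## 5. Proofs of Theorems B, C and D

### Theorem B

Clearly (b) implies (a).

**(a) implies (c).** We have seen that $D$ is Segal. By Lemma 3 we may assume $D=C/\!\!/G$. The projection $C/\!\!/G\to */\!\!/G$ sends a square $(a,f)$ to $a$, so it is injective on each $K_f$. Its target is a Segal double groupoid. Lemma 4 and naturality show that $\omega_f$ is injective.

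**(c) implies (b).** The empty case is trivial. Suppose first that $Z=BD$ is connected. The 1-skeleton of $Z$ consists of the objects and the non-identity horizontal and vertical arrows. Let $A$ be the union of $|D[0]|$ and this 1-skeleton, and fix a vertex $*$.

The complex $A$ is connected. It is obtained from $|D[0]|$, whose components are aspherical, by attaching 1-cells. So it is homotopy equivalent to a wedge of those components and circles. In particular, $A$ is aspherical and $D[0]\to\Pi A$ is faithful.

Let $X=\Pi Y_\bullet(Z,A)$, and let $\phi=\phi^h$ with $h$ the identity of $Z$. We check the hypotheses of Lemma 1.

* $X$ is Segal by Lemma 2(1).
* $\phi$ is faithful in degree 0. So an automorphism of $f\in D[1]$ killed by $\phi$ lies in $K_f$. By Lemma 2(2) it lies in $\ker\omega_f$, which is trivial. Thus $\phi$ is faithful in degree 1.
* The consecutive edges of each simplex $\phi(x)$ lie in the connected space $A$. So $\phi(x)$ can be deformed within $Y_n$ to the constant simplex at $*$.

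Lemma 1 now gives (b).

For this $G$, the group $\mathrm{Aut}_G(1)$ is the kernel of $\pi_1Y_1\to\pi_1A\times\pi_1A$, which is $\pi_2Z$. Two elements of $G_0=\pi_1A$ are isomorphic in $G$ exactly when they agree in $\pi_1Z$. Since $A$ contains the 1-skeleton, $\pi_0G\cong\pi_1Z$.

In general, apply this construction to each connected component of $D$, obtaining actions of $G^i$ on $C^i$. Let $G=\prod_iG^i$ act on
$$C=\coprod_i\Big(C^i\times\prod_{j\ne i}G^j\Big),\tag{3}$$
using left multiplication on the factors $G^j$. These factors are free and transitive in every simplicial degree. So the inclusion $\coprod_iC^i/\!\!/G^i\to C/\!\!/G$ is a Morita map, and (b) follows. ∎

### Theorem C

By Lemma 4 and Theorem B, $D$ is Morita equivalent to some $C/\!\!/G$.

**Any such $C$ is a groupoid.** Every object of $D[1]$ is isomorphic to the first edge of an object of $D[2]$ whose composite is isomorphic to an identity arrow. This property is Morita invariant, so it holds in $C/\!\!/G$.

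The bottom of a square $(a:g\to g',f)$ of $C/\!\!/G$ is $g\cdot f$ followed by an isomorphism. So isomorphisms in $(C/\!\!/G)[1]$ preserve both invertibility and the existence of a left inverse. Hence every morphism of $C$ has a left inverse, and $C$ is a groupoid.

**The finite case.** By (3) we may assume $D$ is connected. Take $G$, $E$ and $\psi$ from the proofs of Theorem B and Lemma 1. Let $\partial:H\to G_0$ be the crossed module of $G$. We pass to a finite quotient, in the spirit of Ellis [El].

By Lemma 4, $\ker\partial\cong\pi_2BD\cong K_f$ is finite. Lemma 4 also shows that $Y_1(BD,|D[0]|)$ has finitely many components. The base of its fibration over $|D[0]|^2$ has finite fundamental groups, so each fibre has finitely many components. Hence $\mathrm{coker}\,\partial\cong\pi_1BD$ is finite.

The group $G_0=\pi_1A$ is a free product of finitely many finite groups and a finitely generated free group. So it has a finitely generated free normal subgroup $U$ of finite index. Intersecting with $\partial H$, we may assume $U\subset\partial H$. Since $\ker\partial$ is central in $H$ and $U$ is free,
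$$\partial^{-1}U\cong U\times\ker\partial.$$

Let $m$ be the order of $\ker\partial$. Let $R$ be generated by the commutators and $m$-th powers in $\partial^{-1}U$. Then:

* $R$ is characteristic in $\partial^{-1}U$, hence $G_0$-invariant and normal in $H$;
* $R$ has finite index in $H$, and $R\cap\ker\partial=1$;
* $\partial R$ is torsion-free, normal and of finite index in $G_0$.

By the Peiffer identity, $\partial R$ acts trivially on $H/R$. So $H/R\to G_0/\partial R$ is the crossed module of a finite 2-group $\bar G$.

Consider the composite $E\to */\!\!/G\to */\!\!/\bar G$. It is faithful in degree 0, because the automorphism groups of $E[0]$ are finite and $\partial R$ is torsion-free. An automorphism $\alpha$ in its kernel in degree 1 therefore has identity sides. Then $\psi(\alpha)\in R\cap\ker\partial=1$, so $\alpha=1$.

Lemma 1 now makes $E$ Morita equivalent to some $\bar C/\!\!/\bar G$. Each $\bar C_n$ has finitely many orbits under the finite group $\bar G_n$, so $\bar C$ is finite. ∎

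### Theorem D

Clearly (b) implies (a).

**(a) implies (c).** A non-identity square of $C/\!\!/G$ with identity vertical sides has the form $(a,f)$ with $1\ne a\in\mathrm{Aut}_G(1)$. The projection $D\to */\!\!/G$ collapses $|D_0|$ to a point, so it induces a map $BD/|D_0|\to B(*/\!\!/G)$. This map sends the class of the square to $\omega(a)$, which is nonzero by Lemma 4.

**(c) implies (b).** Let $h:BD\to Z=BD/|D_0|$ be the quotient map. Let $A=|D[0]|/\mathrm{Ob}\,D$ be the image of $|D[0]|$. Up to homotopy, $A$ is obtained from $|D[0]|$ by joining each object to a new vertex. So $A$ is aspherical, and $\Pi Y_\bullet(Z,A)$ is Segal. The functor $\phi^h$ sends every object to the constant simplex.

A non-identity vertical arrow $x\to y$ is nontrivial in $\pi_1A$. If $x=y$, this holds because attaching 1-cells is injective on $\pi_1$. If $x\ne y$, its class in $H_1(|D[0]|,\mathrm{Ob}\,D)$ has boundary $y-x\neq0$.

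So a square $\alpha$ with $\phi^h(\alpha)=1$ has identity vertical sides. By Lemma 2(2) and (c), it is an identity square. Lemma 1(2) gives (b). ∎

**Example.** Morita equivalence cannot be replaced by embedding in Theorem C. Let $Q$ be a finite nonabelian group. Take one object, only the identity vertical arrow, horizontal arrows $Q$, and exactly one square between any two horizontal arrows. This is a double groupoid with the filling condition. An embedding in $C/\!\!/G$ would send the square $1\Rightarrow q$ to some $(a_q,1_x)$. Then $q\mapsto a_q$ would embed $Q$ in the abelian group $\mathrm{Aut}_G(1)$, which is impossible.

## 6. Proof of Theorem E

Let $P$ be a finite poset and $k$ a normalized $\mathbb Z/2$-valued 3-cocycle on its nerve. Define a bicategory $\mathcal B(P,k)$ with object set $P$ as follows. For each $x\le y$ there is one 1-cell $x\to y$, whose 2-cells form the group $\mathbb Z/2$. Both compositions of 2-cells are addition, the unitors are trivial, and the associator is $k$.

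Let $D(P,k)$ be its strictification by strings. The 1-cells are the chains $x=x_0<\dots<x_r=y$, with $r\ge0$, composed by concatenation. The 2-cells between two chains are the 2-cells between their composites in $\mathcal B(P,k)$. Horizontal composition uses the coherence isomorphisms.

This is a finite 2-category with invertible 2-cells. Regard it as a Cat-groupoid whose vertical arrows are all identities. It then has the filling condition.

**Lemma 5.** $D(P,k)$ is developable if and only if $k$ evaluates to zero on every map $S^3\to|P|$.

*Proof.* The homomorphism $D(P,k)\to\mathcal B(P,k)$ is bijective on objects and an equivalence on hom-categories. It therefore induces a homotopy equivalence of classifying spaces. By Carrasco–Cegarra–Garzón [CCG], the classifying space of a bicategory is naturally homotopy equivalent to its unitary geometric nerve, whose $n$-simplices are the normal lax functors out of $[n]$.

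Let $W$ be this nerve for $\mathcal B(P,k)$. An $n$-simplex of $W$ is a simplex $\sigma\in P_n$ together with a normalized 2-cochain $b$ on $\Delta^n$ such that $\delta b=\sigma^*k$. So $W$ is the pullback along $k$ of the universal fibration
$$\delta:C^2(\Delta^\bullet;\mathbb Z/2)\to Z^3(\Delta^\bullet;\mathbb Z/2)=K(\mathbb Z/2,3).$$
We get an exact sequence
$$\pi_3(|P|,x)\xrightarrow{\ k\ }\mathbb Z/2\to\pi_2(W,x).$$

The fibre over $x$ is the nerve of the one-object sub-2-category at $x$, which is a Segal double groupoid. By Lemma 4 and naturality, the second map above is $\omega_{1_x}$. So $\omega_{1_x}$ is injective exactly when $k$ vanishes on $\pi_3(|P|,x)$.

For $f:x\to y$, whiskering $\alpha\mapsto 1_f\circ\alpha$ is a bijection $K_{1_x}\to K_f$. The row $(\alpha,1_f)$ is a loop of 2-simplices in $BD$ with fixed vertices. It shows that the loop of paths given by $1_f\circ\alpha$ is freely homotopic to the loop given by $\alpha$, concatenated with $f$. Concatenation with $f$ is a homotopy equivalence $\Omega(x,x)\to\Omega(x,y)$. So $\omega_f$ is injective exactly when $\omega_{1_x}$ is. Now apply Theorem B. ∎

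**The eight-object example.** Let $P$ be the ordinal sum of four two-element antichains, so that $|P|=S^3$. Let $k$ be the indicator function of one maximal chain. It is a cocycle for dimension reasons, and it is nonzero on the fundamental class. So $D(P,k)$ is not developable.

For $P'\subsetneq P$, the complex $|P'|$ is a proper subcomplex of $S^3$, so $H_3(|P'|)=0$. Hence $D(P',k)$ is developable. Its inclusion into the full sub-2-category of $D(P,k)$ on $P'$ is an equivalence on hom-categories, and so is a Morita map.

**Undecidability.** Fix a finitely presented group $\Gamma$ with unsolvable word problem, which exists by the Novikov–Boone theorem. Fix a finite simplicial 2-complex $L$ with $\pi_1L=\Gamma*\langle t\rangle$. For a word $w$ in the generators of $\Gamma$, put $v=wtw^{-1}t^{-1}$. Then $v=1$ if $w=1$, and otherwise $v$ has infinite order.

Form $M_w$ from $L\sqcup(S^1\times S^2)$ by attaching an annulus, with one end along $v$ and the other along $S^1\times\{\mathrm{pt}\}$. A triangulation of $M_w$ is computable from $w$, and all its 3-simplices lie in $S^1\times S^2$. Let $P_w$ be its face poset, so that $|P_w|\cong M_w$. Let $k_w$ be the indicator function of one nondegenerate 3-simplex of $|P_w|$. This is a cocycle with value 1 on $[S^1\times S^2]$.

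*Suppose $w=1$.* The inclusion of $S^1\times S^2$ in $M_w$ extends over a disc attached along $S^1\times\{\mathrm{pt}\}$. The space $(S^1\times S^2)\cup e^2$ is simply connected, so its Hurewicz map $\pi_3\to H_3$ is onto. Thus $[S^1\times S^2]$ is represented by a map $S^3\to M_w$, on which $k_w$ is nonzero.

*Suppose $w\ne1$.* By van Kampen's theorem $\pi_1M_w=\pi_1L$, and the generator of $\pi_1(S^1\times S^2)$ maps to $v$. So the preimage of $S^1\times S^2$ in the universal cover $\widetilde M_w$ is a disjoint union of copies of $\mathbb R\times S^2$. This preimage contains all the 3-simplices, so $H_3(\widetilde M_w)=0$. Every map $S^3\to M_w$ lifts to $\widetilde M_w$, so $k_w$ vanishes on it.

By Lemma 5, the finite Cat-groupoid $D(P_w,k_w)$, which is computable from $w$, is developable exactly when $w\ne1$. An algorithm for developability would therefore solve the word problem in $\Gamma$. ∎

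Bridson and Wilton [BW] proved an undecidability theorem of a similar kind for permutoids and rigid pseudogroups.

**Remark.** The two conditions in Theorem B(c) are independent. Theorem E gives Segal examples that fail injectivity. Conversely, take horizontal arrows $a\to b$ and $b'\to c$, a vertical isomorphism $b\cong b'$, and only horizontal and vertical identity squares. All local groups are trivial, but the Segal condition fails for $n=2$.

## References

* [AKR] D. Álvarez, K. Krishna, S. Ronchi, *Morphisms of double Lie groupoids: a simplicial approach*, arXiv:2609.32553.
* [AN] N. Andruskiewitsch, S. Natale, *The structure of double groupoids*, arXiv:math/0602497.
* [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
* [BJ] R. Brown, G. Janelidze, *Galois theory and a new homotopy double groupoid of a map of spaces*, Appl. Categ. Structures 12 (2004).
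* [BL] J. Baez, A. Lauda, *Higher-dimensional algebra V: 2-groups*, Theory Appl. Categ. 12 (2004).
* [BW] M. Bridson, H. Wilton, *Undecidability and the developability of permutoids and rigid pseudogroups*, Forum Math. Sigma 5 (2017).
* [CCG] P. Carrasco, A. M. Cegarra, A. R. Garzón, *Nerves and classifying spaces for bicategories*, Algebr. Geom. Topol. 10 (2010); arXiv:0903.5058.
* [CDJ] B. Chen, C.-Y. Du, F. Jiang, *Automorphisms of Lie groupoids and symplectic reduction on orbifolds*, arXiv:2605.17351.
* [CHR] A. M. Cegarra, B. A. Heredia, J. Remedios, *Double groupoids and homotopy 2-types*, arXiv:1003.3820.
* [CM] M. Capucci, D. J. Myers, *Contextful arrows via wreath products*, arXiv:2410.21889.
* [El] G. Ellis, *Spaces with finitely many non-trivial homotopy groups all of which are finite*, Topology 36 (1997).
* [GP] M. Grandis, R. Paré, *Limits in double categories*, Cah. Topol. Géom. Différ. Catég. 40 (1999).
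* [Lo] J.-L. Loday, *Spaces with finitely many non-trivial homotopy groups*, J. Pure Appl. Algebra 24 (1982).
* [Lu] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
* [MP] J. C. Morton, R. Picken, *Transformation double categories associated to 2-group actions*, Theory Appl. Categ. 30 (2015); arXiv:1401.0149.
* [Po] A. J. Power, *A general coherence result*, J. Pure Appl. Algebra 57 (1989).
* [Sh] E. Shinder, *Group actions on categories and Elagin's theorem revisited*, arXiv:1706.01714.
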